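\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}

\newcommand{\vs}{v^{size}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{A Short Proof of the Approximation Scheme\\ for Envy-Freeness with Submodular Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plaut and Roughgarden proved that, for each fixed $c<1$, two players with submodular valuations over $m$ indivisible items can find a $c$-envy-free allocation, or learn that there is none, with polynomial deterministic communication. We replace the combinatorial core of their proof by one short injection. It also lowers the exponent of $m$ from $\frac{8}{1-c}$ to $\frac{1+c}{1-c}$, and we show that an exponent of order $\frac{1}{1-c}$ is necessary.
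\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $m$ indivisible items must be shared between two players. An allocation is \emph{$c$-envy-free} ($c$-EF) if each player values what she gets at least $c$ times as much as what the other gets. Such an allocation may not exist, so the task is to produce one or report that this is impossible. Each player's valuation is private and consists of $2^m$ numbers. How much must the players tell each other?

Plaut and Roughgarden~\cite{PR} determined when polynomial communication suffices, for this problem and several variants. The central and hardest theorem of their paper is a \emph{polynomial-communication approximation scheme} (PAS) for submodular valuations. For every $c<1$, their deterministic protocol sends at most
\[
2m(m+1)^{\frac{8}{1-c}}+2\vs
\]
bits, where $\vs$ is the length of one value. It returns a $c$-EF allocation if there is one, and otherwise an allocation with the best achievable ratio. The purpose of this paper is to give a simpler proof of that theorem.

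\subsection{Our results}

We prove the theorem for the same protocol and with the same guarantee on its output, but with the exponent $\frac{8}{1-c}$ reduced to $\frac{1+c}{1-c}$ (Theorem~\ref{thm:main}). The proof is contained in Section~\ref{sec:pas} and uses no outside results.

Two supplements follow, and the main proof depends on neither. First, for fixed $c$ close to $1$, every deterministic protocol needs $m^{\Omega(1/(1-c))}$ bits (Theorem~\ref{thm:lower}). The lower bound in~\cite{PR} excludes a cost polynomial in both $m$ and $\frac1{1-c}$, but leaves room for a cost such as $2^{O(1/(1-c))}\,\mathrm{poly}(m)$. Second, we include condensed proofs of the other cases of the classification in~\cite{PR} (Theorem~\ref{thm:all}), so that all of it can be checked here.

\subsection{Ideas behind the proof}

The protocol first tries cut-and-choose. If player 1 cannot cut the items into two bundles that she is happy with, she lists the inclusion-minimal bundles that she is happy with. The difficulty is to show that this list is short.

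The original proof does so in seven lemmas and a concluding argument~\cite[Section~4.3]{PR}. It builds a graph on the minimal bundles, proves that the graph is symmetric and has large degrees, shows that half of its edges carry a large marginal value, and averages twice to find a bundle worth more than all the items together.

We give each minimal bundle $S$ a short name instead. Put the price $(1-c)v_1(S)$ on every item, and record what player 1 would buy from $S$ and what she would buy from its complement. The price is high, so both purchases are small. If another minimal bundle had the same two purchases, some item of $S$ would be left unbought on both sides. That item would matter so little to either side that $S$ could give it up, contradicting minimality.

\subsection{Related work}

The closest work is~\cite{PR}, and we know of no other proof of its PAS. The protocol and its correctness argument are taken from there. So is the observation that each item of a minimal bundle has a large marginal value on at least one side of the cut, which underlies the last step of our injection. Minimal bundles appeared earlier in the undercut procedure of Brams, Kilgour and Klamler~\cite{BKK}.

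Gupta, Hardt, Roth and Ullman~\cite{GHRU} used the fact that every set has a small subset relative to which its other elements have small marginal value. They decomposed a submodular function into few Lipschitz pieces, and Feldman, Kothari and Vondr\'ak~\cite{FKV} recast this decomposition as a decision tree. Both papers also apply it to the complemented function, in order to handle non-monotone functions. Our purchases are small subsets of this kind. Counting sets through small ``fingerprints'' is also familiar from the method of Kleitman and Winston~\cite{KW}. What we add is that two such subsets, one from each side, determine a minimal bundle exactly.

For other communication problems in allocation, see Nisan and Segal~\cite{NS} on welfare maximization, Br\^anzei and Nisan~\cite{BN} on cake cutting, and Feige~\cite{Feige} on low-communication protocols for indivisible goods.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:pas} proves the main theorem. Sections~\ref{sec:lower} and~\ref{sec:rest} contain the two supplements.

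\section{Model}\label{sec:model}

\subsection{Fair division}

Let $M$ be a set of $m$ items. A \emph{bundle} is a subset of $M$. We write $\ov S=M\setminus S$, $S+g=S\cup\{g\}$ and $S-g=S\setminus\{g\}$. A \emph{valuation} is a monotone function $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$ and $v(M)>0$. It is \emph{submodular} if the marginal value $\Delta(S,g)=v(S+g)-v(S)$ satisfies
\[
\Delta(T,g)\le\Delta(S,g)\qquad\text{whenever } S\subseteq T \text{ and } g\notin T.
\]

Until Section~\ref{sec:rest} there are two players, with valuations $v_1$ and $v_2$. An \emph{allocation} $(S,\ov S)$ gives $S$ to player 1 and $\ov S$ to player 2. Let $h_i(S)$ be the largest $t\in[0,1]$ with $v_i(S)\ge t\,v_i(\ov S)$. Two facts are immediate:
\begin{itemize}
\item[(F1)] $h_i(S)\le h_i(T)$ whenever $S\subseteq T$;
\item[(F2)] for every $S$, either $h_i(S)=1$ or $h_i(\ov S)=1$.
\end{itemize}
The allocation $(S,\ov S)$ is $t$-EF if $\min\{h_1(S),h_2(\ov S)\}\ge t$. Let $c^*$ be the largest $t$ for which a $t$-EF allocation exists.

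Fix the target $c$. We assume $c>0$, as any allocation will do when $c=0$. Player $i$ is \emph{happy} with $S$ if $h_i(S)\ge c$. In particular she is happy with $M$ and unhappy with $\emptyset$. A bundle is \emph{minimal} if player 1 is happy with it but with none of its proper subsets.

\subsection{Communication complexity}

The set $M$ and the constant $c$ are public, and $v_i$ is known only to player $i$. A bundle takes $m$ bits to send, and a value takes $\vs$ bits, where $\vs$ is polynomial in $m$. As in~\cite{PR}, a protocol ends when a player declares the answer, and its cost is the worst-case number of bits sent. Let $D_{submod}(2,m,\mathrm{EF},c)$ be the least cost of a deterministic protocol that, for all submodular $v_1,v_2$, finds a $c$-EF allocation or correctly reports that none exists.

\section{PAS for EF with submodular valuations}\label{sec:pas}

\begin{theorem}\label{thm:main}
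Let $c<1$, and let both players have submodular valuations. Protocol~\ref{pro} returns a $c$-EF allocation if one exists. Otherwise it reports that none exists and returns a $c^*$-EF allocation. Its cost, and hence $D_{submod}(2,m,\mathrm{EF},c)$, is at most
\[
2m(m+1)^{\frac{1+c}{1-c}}+2\vs .
\]
\end{theorem}

\subsection{The protocol}

Let $R_i$ be a bundle that maximizes $h_i$ among the bundles with which player $i$ is unhappy.

\begin{protocol}[Minimal Bundle Protocol~\cite{PR}]\label{pro}\leavevmode
\begin{enumerate}
\item If player 1 is happy with both $S$ and $\ov S$ for some $S$, she sends $S$. Player 2 takes a side on which $h_2=1$, player 1 gets the other side, and the protocol ends.
\item Otherwise player 1 sends the list of minimal bundles, the bundle $R_1$, and the two values that determine $h_1(R_1)$.
\item If player 2 is happy with $\ov S$ for some listed $S$, she returns $(S,\ov S)$, and the protocol ends.
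\item Otherwise she reports that no $c$-EF allocation exists. She picks $i\in\{1,2\}$ maximizing $h_i(R_i)$, and returns the allocation that gives $R_i$ to player $i$.
\end{enumerate}
\end{protocol}

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
Protocol~\ref{pro} ends in step 1 or 3 with a $c$-EF allocation if one exists, and in step 4 with a $c^*$-EF allocation otherwise.
\end{lemma}

\begin{proof}
Step 1 is well defined by (F2), and any allocation returned in step 1 or 3 makes both players happy. If $(A,\ov A)$ is $c$-EF, then $A$ contains a minimal bundle $S$, and player 2 is happy with $\ov S\supseteq\ov A$ by (F1). So step 4 is reached exactly when no $c$-EF allocation exists.

In that case every allocation leaves some player unhappy, so $c^*\le h_i(R_i)$ for the $i$ chosen in step 4. Let $j$ be the other player. By (F2), player $i$ is happy with $\ov{R_i}$. As there is no $c$-EF allocation, player $j$ is unhappy with $R_i$, and so $h_j(\ov{R_i})=1$ by (F2). The returned allocation is therefore $h_i(R_i)$-EF, and thus $c^*$-EF.
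\end{proof}

\subsection{Communication cost}

The list is sent only when the following holds.

\begin{condition}\label{cond}
Whenever player 1 is happy with a bundle, she is unhappy with its complement.
\end{condition}

\begin{lemma}\label{lem:count}
If $v=v_1$ is submodular, $c<1$, and Condition~\ref{cond} holds, then there are at most $(m+1)^{\frac{1+c}{1-c}}$ minimal bundles.
\end{lemma}

\begin{proof}
For a minimal bundle $S$, Condition~\ref{cond} gives
\begin{equation}\label{eq:gap}
v(\ov S)<c\,v(S).
\end{equation}
Set $p_S=(1-c)v(S)>0$. Choose $X_S$ to maximize $v(Z)-p_S|Z|$ over $Z\subseteq S$, and $Y_S$ to maximize the same quantity over $Z\subseteq\ov S$. Each does at least as well as the empty set, so
\[
|X_S|\le\frac{v(S)}{p_S}=\frac1{1-c},\qquad |Y_S|\le\frac{v(\ov S)}{p_S}<\frac{c}{1-c}.
\]
There are at most $(m+1)^k$ sets of at most $k$ items (list the items, and pad with blanks to length $\lfloor k\rfloor$). It therefore suffices to show that $S\mapsto(X_S,Y_S)$ is injective.

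Suppose that distinct minimal bundles $S$ and $T$ have the same pair $(X,Y)$, and name them so that $p_T\le p_S$. Since $T$ is minimal, there is an item $g\in S\setminus T$. It lies in neither $X\subseteq T$ nor $Y\subseteq\ov S$. We have $X+g\subseteq S$ and $Y+g\subseteq\ov T$, so the optimality of $X=X_S$ and of $Y=Y_T$ gives
\[
\Delta(X,g)\le p_S,\qquad \Delta(Y,g)\le p_T\le p_S .
\]
Since $X\subseteq S-g$ and $Y\subseteq\ov S$, submodularity and~\eqref{eq:gap} yield
\[
v(S-g)\ \ge\ v(S)-p_S\ =\ c\,v(S),\qquad
v(\ov S+g)\ \le\ v(\ov S)+p_S\ <\ v(S).
\]
Hence $v(S-g)\ge c\,v(\ov S+g)$. Player 1 is thus happy with $S-g$, contradicting the minimality of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness is Lemma~\ref{lem:correct}. Let $N=\lfloor(m+1)^{\frac{1+c}{1-c}}\rfloor\ge2$. One bit says whether player 1 is in step 1 or step 2. Step 1 sends one bundle. In step 2, Lemma~\ref{lem:count} lets her pad the list to exactly $N$ bundles by repetition. The cost is at most $1+mN+m+2\vs\le 2mN+2\vs$.
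\end{proof}

\section{The exponent is tight up to a constant factor}\label{sec:lower}

We use the fact that deterministically deciding whether two $\ell$-bit strings are equal (\textsc{Equality}) takes at least $\ell$ bits~\cite{KN}. The construction adapts the one for $c=1$ in~\cite{PR}, which encodes a string in the bundles of size $m/2$. One extra item lets us use bundles of constant size instead.

\begin{theorem}\label{thm:lower}
If $r\ge1$ is an integer, $m\ge2r+2$ and $1-\frac1{4r+3}<c\le1$, then
\[
D_{submod}(2,m,\mathrm{EF},c)\ge\binom{m-1}{r}.
\]
\end{theorem}

\begin{proof}
Fix an item $z$ and let $W=M-z$. Given a family $\F$ of $r$-element subsets of $W$, define $v_\F$ as follows, where $Z\subseteq W$.
\[
\begin{array}{c|cccc}
 & |Z|<r & |Z|=r,\ Z\in\F & |Z|=r,\ Z\notin\F & |Z|>r\\ \hline
v_\F(Z) & 4|Z| & 4r & 4r & 4r+2\\
v_\F(Z+z) & 4|Z|+3 & 4r+3 & 4r+1 & 4r+3
\end{array}
\]
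As $Z$ grows one item at a time, the increments in the first row are $4,\dots,4,2,0,\dots$. In the second row they are $4$ until the step that reaches size $r$, which is $4$ or $2$; the next is $2$ or $0$; and the rest are $0$. The marginal value of $z$ is $3$ below size $r$, is $3$ or $1$ at size $r$, and is $1$ above it. So each row is submodular, and the difference of the rows is positive and nonincreasing in $Z$. Hence $v_\F$ is a submodular valuation.

Every cut has the form $\{Z+z,\,W\setminus Z\}$. If $|Z|>r$ or $Z\in\F$, the first side is worth $4r+3$ and the second at most $4r+2$. Otherwise $|W\setminus Z|>r$, so the first side is worth at most $4r+1$ and the second exactly $4r+2$. In both cases the ratio of the smaller value to the larger is below $c$, so the player is happy with the better side only.

Give player $i$ the valuation $v_{\F_i}$. A $c$-EF allocation exists exactly when the players prefer different sides of some cut, that is, when $\F_1\ne\F_2$. Any protocol therefore solves \textsc{Equality} on $\binom{m-1}{r}$ bits.
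\end{proof}

For fixed $c\in(\frac67,1)$, the largest admissible $r$ gives the lower bound $\Omega\big(m^{\frac{1}{4(1-c)}-\frac74}\big)$. For $c=1$, taking $m=2k$ and $r=k-1$ recovers the bound $\frac12\binom{2k}{k}$ of~\cite{PR}.

\section{The remaining settings}\label{sec:rest}

This section completes the classification of~\cite{PR}. The arguments are condensed versions of theirs, and we claim no novelty for them.

With $n$ players, a partition $(A_1,\dots,A_n)$ of $M$ is $c$-EF if $v_i(A_i)\ge c\,v_i(A_j)$ for all $i,j$. It is \emph{$c$-proportional} ($c$-Prop) if $v_i(A_i)\ge\frac cn v_i(M)$ for all $i$. A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$; submodular valuations have this property. Randomized protocols use public coins and may err with probability $1/3$. We use the theorem that deciding whether two subsets of an $\ell$-element set intersect (\textsc{Disjointness}) takes $\Omega(\ell)$ bits even with randomization~\cite{KS,Raz}.

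\begin{theorem}[\cite{PR}]\label{thm:all}
Fix $n\ge2$, $c\in(0,1]$, a property (EF or Prop), and a class of valuations (submodular, subadditive or general). If $n\ge3$, exponential communication is required, even with randomization. If $n=2$, polynomial communication suffices in the cases shown below, and exponential communication is required in all others.
\begin{center}\normalfont
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{deterministic} & \multicolumn{2}{c}{randomized}\\
 & EF & Prop & EF & Prop\\ \hline
submodular & $c<1$ & all $c$ & all $c$ & all $c$\\
subadditive & $c\le1/2$ & $c\le2/3$ & all $c$ & all $c$\\
general & none & none & all $c$ & none
\end{tabular}
\end{center}
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:lower} settle the top left entry. We prove the rest below.

\subsection{Upper bounds}

For Prop, redefine $h_i(S)=\min\{1,2v_i(S)/v_i(M)\}$. Subadditivity gives (F2), so the proof of Lemma~\ref{lem:correct} applies unchanged. For the deterministic entries it remains to describe the minimal bundles briefly, assuming Condition~\ref{cond}. Write $v=v_1$.

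\paragraph{Subadditive valuations.} Let $S$ be minimal and $g\in S$. Player 1 is unhappy with both $\ov S$ and $S-g$. For Prop with $c\le2/3$, each is worth less than $v(M)/3$, so $v(\{g\})>v(M)/3$. For EF with $c\le1/2$,
\[
2v(\ov S)+2v(S-g)<v(S)+v(\ov S+g)\le v(S-g)+v(\ov S)+2v(\{g\}),
\]
so $v(M-g)\le v(\ov S)+v(S-g)<2v(\{g\})$. Either way she is happy with $\{g\}$, and $S=\{g\}$. The list thus has at most $m$ entries. (By Condition~\ref{cond} it has only one.)

\paragraph{Prop with submodular valuations.} Number the items $g_1,\dots,g_m$, and define $\chi(S)=\sum_{g_j\in S}\Delta(\{g_1,\dots,g_{j-1}\},g_j)$. Submodularity gives $\chi\le v$, and $\chi(S)+\chi(\ov S)=v(M)$. If $\chi(S)\ge v(M)/2$, player 1 is happy with $S$. Otherwise she is happy with $\ov S$, and hence not with $S$. So she can convey the list by sending the $m$ values $v(\{g_1,\dots,g_j\})$.

\paragraph{Randomized protocols.} Let the bit $x_S$ indicate that player 1 is happy with $S$, and let $y_S$ indicate that player 2 is unhappy with $\ov S$. If $x=y$, there is no fair allocation. If $x_S\ne y_S$, then $(S,\ov S)$ is fair when $x_S=1$, and $(\ov S,S)$ is fair by (F2) when $x_S=0$. A standard protocol finds such an $S$. The players compare the parities of $x$ and $y$ on two independent uniformly random sets of coordinates. If $x\ne y$, they see a difference with probability $3/4$. They then halve that set repeatedly, keeping a half on which the parities differ. This takes $O(m)$ bits.

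\subsection{Lower bounds}

Let $B$ be a set of $2k$ items, and let $[\,\cdot\,]$ denote the indicator of a statement. Other values of $m$ are handled by adding worthless items.

\paragraph{Two players, deterministic protocols.} Take $M=B$. Let $\HH$ consist of all bundles with more than $k$ items, together with one bundle from each complementary pair of $k$-item bundles. Under $v(S)=[S\in\HH]$, a player is happy with exactly the members of $\HH$, for EF and any $c>0$. Under
\[
v'(S)=[S\in\HH]+[S\ne\emptyset]+[S=M]
\]
the same is true for EF with $c>1/2$ and for Prop with $c>2/3$. The valuation $v'$ is subadditive: two nonempty bundles have total value at least $2$, and if their union is $M$ then one of them is in $\HH$, making the total at least $3$. In each case, players with families $\HH_1$ and $\HH_2$ have a fair allocation exactly when $\HH_1\ne\HH_2$. This is \textsc{Equality} on $\frac12\binom{2k}{k}$ bits.

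\paragraph{Randomized protocols.} Let players 1 and 2 hold families $\F_1$ and $\F_2$ of $k$-item subsets of $B$. Deciding whether some $S\in\F_1$ has $B\setminus S\in\F_2$ is \textsc{Disjointness} with $\ell=\binom{2k}{k}$. For two players, take $M=B$ and $v_i(S)=[\,|S|>k\text{ or }S\in\F_i\,]$. A $c$-Prop allocation exists exactly when such an $S$ does.

For $n\ge3$, add items $z_3,\dots,z_n$, and give each player $j\ge3$ the public valuation $[z_j\in S]$. For $i\in\{1,2\}$ and $Z\subseteq B$, put
\[
u_i(Z)=2\min\{|Z|,k\}-[\,|Z|=k\text{ and }Z\notin\F_i\,].
\]
Its increments are $2,\dots,2$, then $2$ or $1$, then $1$ or $0$, then $0$, so it is monotone and submodular. Let $v_i(S)=K$ if $z_3\in S$, and $v_i(S)=u_i(S\cap B)$ otherwise, where $K=2k/c$ for EF and $K=2kn/c$ for Prop. This is a submodular valuation, because the marginal value of $z_3$ is nonnegative and nonincreasing, and all marginal values vanish once $z_3$ is present.

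Player $j\ge3$ is satisfied exactly when she gets $z_j$. Given that, player $i\in\{1,2\}$ is satisfied exactly when her bundle is worth $2k$. Both can be satisfied exactly when some $S\in\F_1$ has $B\setminus S\in\F_2$. Since player 1 can simulate players $3,\dots,n$, any protocol solves \textsc{Disjointness}. This completes the proof of Theorem~\ref{thm:all}. \qed

\section{Conclusion}

When cut-and-choose fails, a minimal bundle is determined by two small sets, and the PAS follows by counting them. As $c\to1$, the best exponent of $m$ lies between $(\frac14-o(1))\frac1{1-c}$ and $(2+o(1))\frac1{1-c}$. We leave the exact constant open.

\end{document}
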